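\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oa}{\mathbf{a}}
\newcommand{\ob}{\mathbf{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\tilde r_1}
\newcommand{\tq}{\tilde q_1}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\tGamma}{\widetilde\Gamma}

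\title[Parabolic Cauchy problems with critical coefficients]{An elementary approach to parabolic Cauchy problems with critical lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher and Egert on the Cauchy problem for parabolic equations with complex coefficients and lower order terms in critical mixed Lebesgue spaces. It covers existence, uniqueness without an a priori bound in $L^\infty_tL^2_x$, regularity in time, representation by fundamental solution operators and their identification with Green operators. It also yields the $L^2$ off-diagonal estimates. Regularity in time comes from one-variable calculus at each spatial frequency, and the rest from a G\aa rding inequality with an integrable defect. One assertion of the original statement, the half derivative in time for forcing terms in $L^1_tL^2_x$, is false. We give a counterexample and the sharp replacement.
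\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weak solutions of a parabolic equation $\partial_tu+\cL u=f$ with measurable coefficients are traditionally sought in the energy space $L^2_tH^1_x\cap L^\infty_tL^2_x$. For bounded coefficients, the theory goes back to Lions~\cite{Li61}. For real coefficients, Lady\v{z}enskaja, Solonnikov and Ural'ceva~\cite{LSU} admitted lower order terms in mixed Lebesgue spaces up to the scale invariant exponents, and Aronson~\cite{Ar} constructed fundamental solutions in the subcritical range.

Auscher and Egert~\cite[Theorem~2.54]{AE} treated complex coefficients at the critical exponents. They obtain uniqueness in a class that does not presuppose boundedness in $L^2_x$, half a derivative in time, and a representation by fundamental solution operators. Their proof inverts $\partial_t+\cL+\kappa$ on the whole time axis, in a space with half a time derivative, by Kaplan's hidden coercivity~\cite{Ka}. An extension of Lions' embedding theorem, based on estimates for the heat operator, then allows them to solve with $L^1_tL^2_x$ and Dirac data by duality. Jump relations, a kernel representation and a separate causality argument finally lead to the Cauchy problem. The method has been put in abstract form in \cite{AB} and extended to degenerate equations in~\cite{Ba}.

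Our starting point is that the Cauchy problem can be solved directly, from two observations. The first is that at a fixed spatial frequency $\xi$, a solution is an absolutely continuous scalar function of time with natural time scale $(1+|\xi|^2)^{-1}$. A single function $N\in L^2(\R^n)$ bounds both its supremum and its half derivative. Continuity in $L^2_x$, the energy equality and the half derivative then follow on integrating in $\xi$, with no approximation and no auxiliary equation. The second is that the assumptions on the coefficients imply
\[
\Re\ip{\cL(t)w}{w}\ge c\|\nabla w\|_2^2-m(t)\|w\|_2^2\qquad\text{with } m\in L^1_t .
\]
Gronwall's lemma now gives uniqueness, the same estimate for the adjoint gives existence, and the representation formula is an integration by parts. The result is Theorem~\ref{thm:Cauchy}. Apart from basic functional analysis, its proof uses only the inequalities of Sobolev, Minkowski and Hausdorff--Young.

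Here is how the outcome compares with earlier work.

\medskip
\paragraph{\itshape Green operators and off-diagonal estimates}
The identification with Green operators is stated in \cite{AE} for those $\kappa$ for which $\partial_t+\cL+\kappa$ is invertible and causal. We do not need this hypothesis. The $L^2$ off-diagonal estimates \cite[Theorem~2.61]{AE} follow in a few lines from the Gronwall argument with Davies' exponential weights \cite{Da,FS,HK}. It was left unclear in \cite{AE} how to run that argument with unbounded coefficients.

\medskip
\paragraph{\itshape A correction}
The statement in \cite{AE} includes the half derivative in time for forcing terms in $L^1_tL^2_x$. This fails already for the heat equation (Section~\ref{sec:endpoint}). For such forcing terms we obtain every order less than $1/2$. All other assertions are proved as stated there or in a stronger form. We do not discuss the further extensions in \cite{AE}, such as Lorentz spaces or higher order systems.

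\medskip
\paragraph{\itshape Origin of the ideas}
Absorbing critical terms by a multiplicative inequality is classical, see \cite[Chapter~III]{LSU} and, with an integrable Gronwall weight, Serrin~\cite{Se}. For abstract perturbations that are singular in time, see \cite{TV} and its references. Our existence proof is a variant of Lions' projection lemma \cite[Chapter~III]{Li61}. Items (i) and (ii) of Lemma~\ref{lem:reg} are known \cite{AE,AB}, and our scale of forcing terms appears in \cite{AB}; it is the proof that differs. Taking the supremum in time before integrating in frequency is borrowed from the treatment of the heat equation in \cite[Lemma~5.10]{BCD}. Splitting the time frequencies is in the spirit of Lions' fractional estimates for the Navier--Stokes equations \cite[Chapter~1]{Li69}.

Closest in spirit is the recent work of Auscher~\cite{Au} on kinetic equations, which also applies to parabolic ones. It dispenses with the variational space and uses duality and a reflexive class of solutions. It involves a spectral parameter and rests on embedding theorems derived from bounds for Kolmogorov integral operators, neither of which is needed here.

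\section{Second order equations on $\R^n$}

Throughout, $n\ge1$, $\|\cdot\|_p$ is the norm of $L^p=L^p(\R^n)$, and $\hat w$ is the unitary Fourier transform in the $x$-variable. The space $H^\sigma$ has norm $\|(1+|\xi|^2)^{\sigma/2}\hat w\|_2$. The bracket $\ip{\cdot}{\cdot}$ is the inner product of $L^2$, linear in the first slot, and also its extension to the duality between $H^{-1}$ and $H^1$ in either order. The letter $I$ denotes a bounded open time interval, and $L^r_tL^q_x$ is the mixed Lebesgue space over the interval under consideration. Constants $C$ may depend on $I$, the exponents and the coefficients.

\subsection{Spaces and embeddings}

\begin{defn}
We call $(r,q)$ \emph{admissible} if $2\le r,q<\infty$ and $\frac1r+\frac n{2q}=\frac n4$. We call $(\tilde r,\tilde q)$ \emph{compatible} if $1<\tilde r,\tilde q\le\infty$ and $\frac1{\tilde r}+\frac n{2\tilde q}=1$.
\end{defn}

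We fix a compatible pair $(\tr,\tq)$ and define the admissible pair $(r_1,q_1)$ by
\[
\frac2{r_1}+\frac1{\tr}=1,\qquad \frac2{q_1}+\frac1{\tq}=1 .
\]
Sobolev's inequality states that $\|w\|_q\le C\||\xi|^\sigma\hat w\|_2$ if $0\le\sigma<\frac n2$ and $\frac1q=\frac12-\frac\sigma n$. For admissible $(r,q)$ it applies with $\sigma=2/r$. By H\"older's inequality and by duality, we get
\begin{equation}\label{eq:GN}
\|w\|_q\le C\|\nabla w\|_2^{2/r}\|w\|_2^{1-2/r}\quad(w\in H^1),\qquad L^{q'}\hookrightarrow H^{-2/r}.
\end{equation}
Both statements are trivially true for $(r,q)=(\infty,2)$. We set
\begin{align*}
X(I)&\coloneqq L^2(I;H^1)\cap L^{r_1}(I;L^{q_1}),\\
E(I)&\coloneqq L^2(I;H^1)\cap C(\overline I;L^2),\\
Y_\rho(I)&\coloneqq L^{\rho'}(I;H^{-2/\rho}),\qquad 2\le\rho\le\infty,
\end{align*}
with sum norms on the intersections. The space $X(I)$ is reflexive, being a closed subspace of a product of two reflexive spaces, and $E(I)\hookrightarrow X(I)$ by \eqref{eq:GN}.

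Let $Y(I)\subset L^1(I;H^{-1})$ consist of the finite sums of elements of the spaces $Y_\rho(I)$. H\"older's inequality gives $\|w\|_{H^{2/\rho}}\le\|w\|_{H^1}^{2/\rho}\|w\|_2^{1-2/\rho}$, so that $E(I)\hookrightarrow L^\rho(I;H^{2/\rho})$. Hence each $f\in Y(I)$ has a constant $C_f$ such that
\begin{equation}\label{eq:pairing}
\int_I\int_{\R^n}|\hat f|\,|\hat v|\dd\xi\dd t\le C_f\|v\|_{E(I)},\qquad v\in E(I).
\end{equation}
Note that $Y_2(I)$ contains $-\div F+h$ for $F,h\in L^2_tL^2_x$. By \eqref{eq:GN}, $Y_r(I)$ contains $L^{r'}_tL^{q'}_x$ if $(r,q)$ is admissible or equal to $(\infty,2)$.

\subsection{The elliptic part}\label{sec:elliptic}

Let $0<T<\infty$. We consider
\[
\cL w=-\div(A\nabla w+\oa w)+\ob\cdot\nabla w+aw,\qquad V\coloneqq|\oa|^2+|\ob|^2+|a|,
\]
with measurable complex coefficients on $(0,T)\times\R^n$. As usual,
\[
\ip{\cL(t)v}{w}=\ip{A\nabla v+\oa v}{\nabla w}+\ip{\ob\cdot\nabla v+av}{w},
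\]
and the adjoint $\cL^*$ has coefficients $A^*,\overline\ob,\overline\oa,\overline a$. We assume (A1), (A2) and one of (A3), (A3)$'$ below. The inequalities involving $w$ are required for almost every $t$ and all $w\in H^1$.
\begin{itemize}
\item[(A1)] $V\le V_0+V_\infty$ with $0\le V_0\in L^{\tr}_tL^{\tq}_x$ and a constant $V_\infty\ge0$.
\item[(A2)] $\|A\|_\infty\le\Lambda$ and $\Re\ip{A(t)\nabla w}{\nabla w}\ge\lambda\|\nabla w\|_2^2$ with $\lambda>0$.
\item[(A3)] In (A1), the norm of $V_0$ can be made arbitrarily small by increasing $V_\infty$.
\item[(A3)$'$] $\tr=\infty$ and $\Re\ip{\cL(t)w}{w}\ge c\|\nabla w\|_2^2-c'\|w\|_2^2$ with $c>0$, $c'\ge0$.
\end{itemize}
These are the hypotheses of \cite[Section~2.11]{AE}, written in terms of $V$. Indeed, the decomposition $(\mathbf D_\varepsilon)$ used there, with bounded part of size $P_\infty$, gives (A1) with $\|V_0\|_{L^{\tr}_tL^{\tq}_x}\le2\varepsilon^2+\varepsilon$ and $V_\infty=2P_\infty^2$.

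\begin{lem}\label{lem:garding}
There are $c>0$, $K\ge0$ and $0\le m\in L^1(0,T)$ such that for almost every $t$ and all $w\in H^1$,
\begin{align}
\|V(t)^{1/2}w\|_2^2&\le K\|\nabla w\|_2^2+m(t)\|w\|_2^2,\label{eq:upper}\\
\Re\ip{\cL(t)w}{w}&\ge c\|\nabla w\|_2^2-m(t)\|w\|_2^2.\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{eq:GN}, there is $S=S(n,q_1)$ with
\[
\|V(t)^{1/2}w\|_2^2\le S\|V_0(t)\|_{\tq}\|\nabla w\|_2^{2-2/\tr}\|w\|_2^{2/\tr}+V_\infty\|w\|_2^2 .
\]
Under (A3)$'$, take $K=S\|V_0\|_{L^\infty_tL^{\tq}_x}$ and $m=V_\infty+c'$.

Under (A3), define $K$ by $(1+4/\lambda)K=\lambda/4$. Choose $V_0$ so small that $p(t)\coloneqq S\|V_0(t)\|_{\tq}/K$ has norm at most $1$ in $L^{\tr}(0,T)$. Let $m_0=Kp^{\tr}$ if $\tr<\infty$ and $m_0=0$ otherwise, so that $\int m_0\le K$. Young's inequality gives
\[
\|V(t)^{1/2}w\|_2^2\le K\|\nabla w\|_2^2+(m_0(t)+V_\infty)\|w\|_2^2 .
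\]
The lower order part of $\ip{\cL(t)w}{w}$ has modulus at most
\[
2\|V^{1/2}w\|_2\|\nabla w\|_2+\|V^{1/2}w\|_2^2\le\tfrac\lambda4\|\nabla w\|_2^2+(1+\tfrac4\lambda)\|V^{1/2}w\|_2^2 .
\]
We can therefore take $c=\lambda/2$ and $m=(1+4/\lambda)(m_0+V_\infty)$.
\end{proof}

From now on we set $\cL(t)=-\Delta$ and $V_0(t)=0$, $m(t)=0$ for $t\notin(0,T)$. This is the extension used in \cite{AE}. After arranging that $c\le1\le\Lambda$, the bound on $A$, (A1), \eqref{eq:upper} and \eqref{eq:lower} hold on all of $\R$, with $m\in L^1(\R)$. These properties are preserved when $\cL(t)$ is replaced by $\cL(-t)^*$. Hence the results of Section~\ref{sec:existence}, which use nothing else, have backward versions for $-\partial_t+\cL^*$.

\begin{lem}\label{lem:bounded}
If $u\in X(I)$, then
\begin{equation}\label{eq:decomp}
\cL u=-\div F_1+g_1+h_1\quad\text{with}\quad F_1,h_1\in L^2_tL^2_x,\quad g_1\in L^{r_1'}_tL^{q_1'}_x .
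\end{equation}
In particular $\cL u\in Y_2(I)+Y_{r_1}(I)$. Moreover, $\int_I|\ip{\cL u}{v}|\dd t\le C\|u\|_{X(I)}\|v\|_{X(I)}$ for $v\in X(I)$. If \textup{(A1)} holds with $V_\infty=0$, then \eqref{eq:decomp} only requires $u\in L^{r_1}_tL^{q_1}_x$ and $\nabla u\in L^2_tL^2_x$.
\end{lem}

\begin{proof}
By H\"older's inequality, multiplication by $V_0^{1/2}$ maps $L^{r_1}_tL^{q_1}_x$ boundedly into $L^2_tL^2_x$, and $L^2_tL^2_x$ into $L^{r_1'}_tL^{q_1'}_x$. Thus $M_u\coloneqq|\nabla u|+V^{1/2}|u|$ lies in $L^2_tL^2_x$ with norm at most $C\|u\|_{X(I)}$, and the $L^2_tL^2_x$ norm of $u$ is not used if $V_\infty=0$. All claims follow from the pointwise bounds
\[
|A\nabla u+\oa u|\le\Lambda M_u,\qquad|\ob\cdot\nabla u+au|\le V^{1/2}M_u\le(V_0^{1/2}+V_\infty^{1/2})M_u.\qedhere
\]
\end{proof}

\subsection{Regularity in time and integral equalities}

The next lemma does not involve $\cL$. It contains all the regularity theory that we need.

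\begin{lem}\label{lem:reg}
Let $u\in L^2(I;H^1)$ and suppose that $\partial_tu=f_1+\dots+f_k$ in $\cD'(I\times\R^n)$ with $f_j\in Y_{\rho_j}(I)$, $2\le\rho_j\le\infty$.
\begin{enumerate}
\item[(i)] After modification on a null set, $u\in E(I)$.
\item[(ii)] If also $v\in L^2(I;H^1)$ and $\partial_tv\in Y(I)$, then $t\mapsto\ip{u(t)}{v(t)}$ is absolutely continuous on $\overline I$, with derivative $\ip{\partial_tu}{v}+\ip{u}{\partial_tv}$.
\item[(iii)] The function $u$ is the restriction of an element of $H^\alpha(\R;L^2)$ for all $0<\alpha<\frac12$, and also for $\alpha=\frac12$ if all $\rho_j$ are finite.
\end{enumerate}
\end{lem}

\begin{proof}
As $\partial_tu\in L^1(I;H^{-1})$, we may assume that $u(t)=u(t_0)+\int_{t_0}^t\sum_jf_j$ in $H^{-1}$ for all $t\in\overline I$, where $t_0\in I$ is fixed. Taking the Fourier transform of this identity gives a representative of $\hat u$ such that, for almost every $\xi$, the scalar function $y_\xi\coloneqq\hat u(\cdot,\xi)$ is absolutely continuous on $\overline I$ with $y_\xi'=\sum_j\hat f_j(\cdot,\xi)$. Write $\mu=1+|\xi|^2$ and
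\[
N(\xi)\coloneqq\mu^{1/2}\|y_\xi\|_{L^2(I)}+\sum_j\mu^{-1/\rho_j}\|\hat f_j(\cdot,\xi)\|_{L^{\rho_j'}(I)} .
\]
Since $\rho_j'\le2$, Minkowski's integral inequality yields
\[
\|N\|_2\le\|u\|_{L^2(I;H^1)}+\sum_j\|f_j\|_{Y_{\rho_j}(I)}<\infty .
\]

\medskip
\noindent\emph{Step 1: Proof of} (i). Any $t\in\overline I$ lies in an interval $J\subset\overline I$ of length $|I|/\mu$. Average the inequality $|y_\xi(t)|\le|y_\xi(\sigma)|+\int_J|y_\xi'|$ over $\sigma\in J$. By H\"older's inequality,
\[
|\hat u(t,\xi)|\le|J|^{-1/2}\|y_\xi\|_{L^2(I)}+\sum_j|J|^{1/\rho_j}\|\hat f_j(\cdot,\xi)\|_{L^{\rho_j'}(I)}\le CN(\xi).
\]
So $\hat u$ is continuous in $t$ and has a square integrable majorant independent of $t$. Dominated convergence gives $u\in C(\overline I;L^2)$.

\medskip
\noindent\emph{Step 2: Proof of} (ii). For $\sigma<\tau$ in $\overline I$ and almost every $\xi$, the scalar product rule gives
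\[
\Big[\hat u\,\overline{\hat v}\Big]_{t=\sigma}^{t=\tau}=\int_\sigma^\tau\Big(\widehat{\partial_tu}\;\overline{\hat v}+\hat u\;\overline{\widehat{\partial_tv}}\Big)\dd t .
\]
Integrate in $\xi$. Fubini's theorem applies by (i) and \eqref{eq:pairing}.

\medskip
\noindent\emph{Step 3: Proof of} (iii). Reflect $u$ evenly across both endpoints of $I$, and multiply by a smooth function of $t$ that equals $1$ on $I$ and has compact support in the tripled interval. The new function satisfies the hypothesis on that interval, with one more term in $Y_2$ coming from the cut-off. We may thus assume that $u$ vanishes near the endpoints of $I$, and extend $u$ and the $f_j$ by zero.

Let $\cF$ be the unitary Fourier transform in time. For $|\tau|>\mu$ we use $|\cF y_\xi(\tau)|=|\tau|^{-1}|\cF y_\xi'(\tau)|$. With $\frac1{p_j}=\frac12-\frac1{\rho_j}$, the inequalities of H\"older and Hausdorff--Young give
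\[
\big\||\tau|^\alpha\cF y_\xi\big\|_{L^2(\R)}\le\mu^\alpha\|y_\xi\|_{L^2(I)}+\sum_j\big\||\tau|^{\alpha-1}\big\|_{L^{p_j}(|\tau|>\mu)}\|\hat f_j(\cdot,\xi)\|_{L^{\rho_j'}(I)} .
\]
Our assumption on $\alpha$ ensures $\alpha-\frac12-\frac1{\rho_j}<0$, so the $L^{p_j}$ norm is finite and equals $C\mu^{\alpha-1/2-1/\rho_j}$. Since $\alpha\le\frac12$ and $\mu\ge1$, the right-hand side is at most $CN(\xi)$. Square and integrate in $\xi$.
\end{proof}

\subsection{Existence, uniqueness and representation}\label{sec:existence}

Suppose that $u\in X(I)$ solves $\partial_tu+\cL u=f$ in $\cD'(I\times\R^n)$ with $f\in Y(I)$. Then $\partial_tu\in Y(I)$ by Lemma~\ref{lem:bounded}, so Lemma~\ref{lem:reg} applies. We always take the representative in $E(I)$. In particular, prescribing the initial value as a limit in $\cD'(\R^n)$ is the same as prescribing it in $L^2$.

\begin{prop}\label{prop:wp}
Let $I=(s,s_1)$, $\psi\in L^2$ and $f\in Y(I)$. There is exactly one $u\in X(I)$ with $\partial_tu+\cL u=f$ and $u(s)=\psi$. For $t\in\overline I$,
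\begin{equation}\label{eq:energy}
\|u(t)\|_2^2+2c\int_s^t\|\nabla u\|_2^2\le\e^{2\int_s^tm}\Big(\|\psi\|_2^2+2\int_s^t|\ip fu|\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The estimate and uniqueness.} Let $u$ be any solution and put $\zeta(t)=\e^{-2\int_s^tm}$. By Lemma~\ref{lem:reg}(ii) and \eqref{eq:lower},
\[
\frac{\mathrm d}{\mathrm dt}\big(\zeta\|u\|_2^2\big)+2c\,\zeta\|\nabla u\|_2^2\le2\zeta|\ip fu| .
\]
Integrating and using $\zeta(t)\le\zeta\le1$ on $[s,t]$ gives \eqref{eq:energy}, hence uniqueness.

\medskip
\noindent\emph{Step 2: Existence.} For $\phi\in\cD((-\infty,s_1)\times\R^n)$, set
\[
\ell_\phi(v)\coloneqq\int_I\ip{v}{-\partial_t\phi+\cL^*\phi}\dd t,\qquad\Phi(\phi)\coloneqq\ip\psi{\phi(s)}+\int_I\ip f\phi\dd t .
\]
By Lemma~\ref{lem:bounded}, $\ell_\phi$ belongs to the dual space $X(I)^*$. Apply the backward version of Step~1 to $\phi$, which vanishes at $s_1$. For a suitable measurable function $\theta$ of $t$ with $|\theta|=1$, we get
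\[
\|\phi\|_{E(I)}^2\le C\int_I|\ip\phi{-\partial_t\phi+\cL^*\phi}|\dd t=C\ell_\phi(\theta\phi)\le C\|\ell_\phi\|_{X(I)^*}\|\phi\|_{X(I)} .
\]
Since $E(I)\hookrightarrow X(I)$, it follows that $\|\phi\|_{E(I)}\le C\|\ell_\phi\|_{X(I)^*}$. By \eqref{eq:pairing},
\[
|\Phi(\phi)|\le C(\|\psi\|_2+C_f)\|\ell_\phi\|_{X(I)^*}.
\]
Both $\Phi(\phi)$ and $\ell_\phi$ are antilinear in $\phi$. So $\ell_\phi\mapsto\Phi(\phi)$ is a well-defined bounded linear functional on a subspace of $X(I)^*$. The Hahn--Banach theorem and reflexivity provide $u\in X(I)$ with $\ell_\phi(u)=\Phi(\phi)$ for all $\phi$.

Taking $\phi$ supported in $I\times\R^n$ shows that $\partial_tu+\cL u=f$. For general $\phi$, Lemma~\ref{lem:reg}(ii) now gives $\ell_\phi(u)=\ip{u(s)}{\phi(s)}+\int_I\ip f\phi\dd t$. Hence $u(s)=\psi$.
\end{proof}

\begin{defn}
For $s\le t$, let $\Gamma(t,s)\psi$ be the value at time $t$ of the solution of $\partial_tu+\cL u=0$ with $u(s)=\psi$. Let $\tGamma(s,t)\tpsi$ be the value at time $s$ of the solution of $-\partial_t\tilde u+\cL^*\tilde u=0$ with $\tilde u(t)=\tpsi$. These are the \emph{fundamental solution operators}.
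\end{defn}

By uniqueness, they are linear and do not depend on the interval on which one solves. By \eqref{eq:energy}, their norms on $L^2$ are at most $\e^{\int_s^tm}$.

\begin{prop}\label{prop:rep}
We have $\tGamma(s,t)=\Gamma(t,s)^*$. For $t\in\overline I$ and $\tpsi\in L^2$, the solution in Proposition~\ref{prop:wp} satisfies
\begin{equation}\label{eq:rep}
\ip{u(t)}\tpsi=\ip{\Gamma(t,s)\psi}\tpsi+\int_s^t\ip{f(\sigma)}{\tGamma(\sigma,t)\tpsi}\dd\sigma .
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde u=\tGamma(\cdot,t)\tpsi$. By Lemma~\ref{lem:reg}(ii), the derivative of $\ip u{\tilde u}$ on $(s,t)$ is $\ip{f-\cL u}{\tilde u}+\ip u{\cL^*\tilde u}=\ip f{\tilde u}$. Therefore
\[
\ip{u(t)}\tpsi=\ip\psi{\tGamma(s,t)\tpsi}+\int_s^t\ip f{\tilde u}\dd\sigma .
\]
The case $f=0$ is the adjoint relation, and \eqref{eq:rep} follows.
\end{proof}

\subsection{Green operators}

Let either $\kappa>0$, or $\kappa=0$ and $V\in L^{\tr}_tL^{\tq}_x$. These are the inhomogeneous and the homogeneous settings of \cite{AE}. Put
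\[
Z_\kappa\coloneqq\{v\in L^{r_1}(\R;L^{q_1}):\ \nabla v,\ \kappa v\in L^2(\R^{n+1})\}.
\]
In \cite[Sections~2.7 and~2.10]{AE}, the \emph{Green operator} $G_\kappa(t,s)$, $t\ne s$, is defined as the map sending $\psi\in L^2$ to the value at time $t$ of the unique solution $v\in Z_\kappa$ of
\begin{equation}\label{eq:green}
\partial_tv+\cL v+\kappa v=\delta_s\otimes\psi\quad\text{in }\cD'(\R^{n+1}).
\end{equation}
Invertibility of the parabolic operator is assumed there to make this definition meaningful. With the extension of Section~\ref{sec:elliptic}, it is always meaningful.

\begin{prop}\label{prop:green}
For $s\in\R$ and $\psi\in L^2$, equation \eqref{eq:green} has exactly one solution in $Z_\kappa$. It is given by $v(t)=\e^{-\kappa(t-s)}\Gamma(t,s)\psi$ for $t>s$ and $v(t)=0$ for $t<s$.
\end{prop}

\begin{proof}
Let $u=\Gamma(\cdot,s)\psi$ on $[s,\infty)$. Since $m\in L^1(\R)$, \eqref{eq:energy} gives $u\in L^\infty_tL^2_x$ and $\nabla u\in L^2_tL^2_x$ on this half-line, and then $u\in L^{r_1}_tL^{q_1}_x$ by \eqref{eq:GN}. So the function $v$ of the statement lies in $Z_\kappa$. Applying Lemma~\ref{lem:reg}(ii) to $u$ and $\e^{-\kappa(t-s)}\phi$ with $\phi\in\cD(\R^{n+1})$ gives \eqref{eq:green}.

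For uniqueness, let $v\in Z_\kappa$ solve $\partial_tv+\cL v+\kappa v=0$. For $t<0$, each $w=\partial_{x_i}v$ is a square integrable solution of $\partial_tw-\Delta w+\kappa w=0$. Thus $\hat w(t,\xi)=\e^{-(|\xi|^2+\kappa)t}w_0(\xi)$, and square integrability over $t<0$ forces $w_0=0$. Hence $\nabla v=0$ for $t<0$, and $v=0$ there because $q_1<\infty$.

Let $I=(-1,s_1)$ with $s_1>0$. If $\kappa>0$, then $v\in X(I)$ by definition. If $\kappa=0$, the last part of Lemma~\ref{lem:bounded} gives $\partial_tv=-\cL v\in L^1(I;H^{-1})$, so $v(t)=-\int_{-1}^t\cL v$ is bounded in $H^{-1}$ on $I$. As $\|v(t)\|_2\le C(\|v(t)\|_{H^{-1}}+\|\nabla v(t)\|_2)$, we again have $v\in X(I)$. In both cases, Proposition~\ref{prop:wp} applies to $\e^{\kappa t}v$ with zero data and shows that $v=0$ on $I$.
\end{proof}

\subsection{The Cauchy problem}

We can now state \cite[Theorem~2.54]{AE}, with the correction in (i) and without the invertibility and causality hypothesis in (iv). Let $\psi\in L^2$, let $F,h\in L^2(0,T;L^2)$, and let $g\in L^{r'}(0,T;L^{q'})$, where $(r,q)$ is any admissible pair or $(\infty,2)$. The problem is
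\begin{equation}\label{eq:CP}
\begin{cases}
\partial_tu+\cL u=-\div F+g+h&\text{in }\cD'((0,T)\times\R^n),\\
u(t)\to\psi&\text{in }\cD'(\R^n)\text{ as }t\to0 .
\end{cases}
\end{equation}

\begin{thm}\label{thm:Cauchy}
Under \textup{(A1)}, \textup{(A2)} and either \textup{(A3)} or \textup{(A3)$'$}, problem \eqref{eq:CP} has exactly one solution $u$ in $L^2(0,T;H^1)\cap L^{r_1}(0,T;L^{q_1})$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] $u\in C([0,T];L^2)$. If $(r,q)$ is admissible, then $u$ is the restriction of a function in $H^{1/2}(\R;L^2)\subset\dot H^{1/2}_tL^2_x$. If $(r,q)=(\infty,2)$, then it is the restriction of a function in $H^\alpha(\R;L^2)$ for every $\alpha<\frac12$.
\item[(ii)] For $0\le s\le t\le T$, the map $\Gamma(t,s)$ that sends the datum at time $s$ to the value at time $t$ of the unique solution without forcing terms is a bounded operator on $L^2$.
\item[(iii)] For all $t\in[0,T]$,
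\begin{align*}
u(t)=\Gamma(t,0)\psi&-\int_0^t\Gamma(t,s)\div F(s)\dd s\\
&+\int_0^t\Gamma(t,s)g(s)\dd s+\int_0^t\Gamma(t,s)h(s)\dd s .
\end{align*}
The last integral is a Bochner integral in $L^2$. The other two are weak integrals: their inner products with $\tpsi\in L^2$ are the absolutely convergent integrals $\int_0^t\ip{f(s)}{\Gamma(t,s)^*\tpsi}\dd s$ for $f=\div F$ and $f=g$.
\item[(iv)] Extend $\cL$ by $-\Delta$ outside $(0,T)$. Let $\kappa>0$, or let $\kappa=0$ and $V\in L^{\tr}_tL^{\tq}_x$. Then the Green operators exist, they vanish for $t<s$, and
\[
\Gamma(t,s)=\e^{\kappa(t-s)}G_\kappa(t,s),\qquad0\le s\le t\le T,
\]
where $G_\kappa(s,s)$ stands for the strong limit as $t\downarrow s$.
\end{enumerate}
\end{thm}

\begin{proof}
With $I=(0,T)$, the right-hand side of \eqref{eq:CP} lies in $Y_2(I)+Y_r(I)$. Existence, uniqueness and (ii) are given by Proposition~\ref{prop:wp}. By Lemma~\ref{lem:bounded} we have $\partial_tu\in Y_2(I)+Y_{r_1}(I)+Y_r(I)$ with $r_1<\infty$, so (i) follows from Lemma~\ref{lem:reg}.

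Formula \eqref{eq:rep}, applied to each forcing term separately, gives (iii) with all integrals in the weak sense. They converge absolutely by \eqref{eq:pairing}. The function $s\mapsto\Gamma(t,s)h(s)$ is weakly measurable, because $s\mapsto\tGamma(s,t)\tpsi$ is continuous in $L^2$. It is strongly measurable since $L^2$ is separable, and its norm is at most $C\|h(s)\|_2$. Hence it is Bochner integrable. Finally, (iv) is Proposition~\ref{prop:green}.
\end{proof}

\subsection{Off-diagonal decay}

The same lower bound gives \cite[Theorem~2.61]{AE}.

\begin{thm}\label{thm:ODE}
Under the hypotheses of Theorem~\ref{thm:Cauchy}, let $U_1,U_2\subset\R^n$ be non-empty closed sets at distance $d$, and let $\psi\in L^2$ be supported in $U_2$. Then for $s<t$,
\[
\|\Gamma(t,s)\psi\|_{L^2(U_1)}\le\exp\Big(-\frac{d^2}{4c_0(t-s)}+2\int_s^tm\Big)\|\psi\|_2,
\]
where $c_0\coloneqq1+\Lambda+(\Lambda+\sqrt K)^2/c$.
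\end{thm}

\begin{proof}
Let $\eta\colon\R^n\to\R$ be bounded and Lipschitz with $|\nabla\eta|\le\gamma$. Put $u=\Gamma(\cdot,s)\psi$ and $w=\e^\eta u$. Multiplication by $\e^\eta$ is bounded on $H^{\pm1}$ and preserves the form of \eqref{eq:decomp}. So Lemma~\ref{lem:reg}(ii) applies to $w$ and yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2=-\Re\ip{\cL(\e^{-\eta}w)}{\e^\eta w}.
\]
The bracket on the right equals
\[
\ip{A(\nabla w-w\nabla\eta)+\oa w}{\nabla w+w\nabla\eta}+\ip{\ob\cdot(\nabla w-w\nabla\eta)+aw}{w}.
\]
It differs from $\ip{\cL w}w$ by at most
\[
2\gamma\big(\Lambda\|\nabla w\|_2+\|V^{1/2}w\|_2\big)\|w\|_2+\Lambda\gamma^2\|w\|_2^2\le c\|\nabla w\|_2^2+(m+c_0\gamma^2)\|w\|_2^2,
\]
where we used \eqref{eq:upper} and Young's inequality. By \eqref{eq:lower}, we obtain $\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2\le(2m+c_0\gamma^2)\|w\|_2^2$. Gronwall's lemma gives
\[
\|\e^\eta\Gamma(t,s)\psi\|_2\le\exp\Big(c_0\gamma^2(t-s)+2\int_s^tm\Big)\|\e^\eta\psi\|_2 .
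\]
Now take $\eta=\gamma\min(\operatorname{dist}(\cdot,U_2),d)$ with $\gamma=\frac d{2c_0(t-s)}$. Then $\eta=0$ on $U_2$ and $\eta=\gamma d$ on $U_1$, and the claim follows.
\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:garding} shows that $\exp(2\int_s^tm)\le\e^{\lambda/2}\e^{\omega(t-s)}$, with $\omega=2(1+4/\lambda)V_\infty$ under (A3) and $\omega=2(V_\infty+c')$ under (A3)$'$. This is the form of the estimate in \cite{AE}. Under (A3), the constant $c_0$ depends only on $\lambda$ and $\Lambda$.
\end{rem}

\section{Failure of the half derivative at the endpoint}\label{sec:endpoint}

The distinction between the two cases in Theorem~\ref{thm:Cauchy}(i) is necessary.

\begin{prop}
Let $T=1$, $\cL=-\Delta$ and $\psi=0$, $F=0$, $h=0$. There is $g\in L^1(0,1;L^2)$ for which the solution of \eqref{eq:CP} is not the restriction of a function in $\dot H^{1/2}_tL^2_x$.
\end{prop}

\begin{proof}
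Let $y(t)=0$ for $t\le\frac12$ and $y(t)=|\log(t-\frac12)|^{-1/2}$ for $\frac12<t\le1$. This function is continuous, non-decreasing and smooth away from $\frac12$, hence absolutely continuous on $[0,1]$. For a non-zero $w\in\cD(\R^n)$, the function $u=y\otimes w$ is the solution of \eqref{eq:CP} with
\[
g=y'\otimes w-y\otimes\Delta w\in L^1(0,1;L^2).
\]
The squared seminorm of a function $v$ in $\dot H^{1/2}_tL^2_x$ is a constant multiple of $\iint_{\R^2}\|v(t)-v(\sigma)\|_2^2\,|t-\sigma|^{-2}\dd\sigma\dd t$. For any extension $v$ of $u$, this is at least $\|w\|_2^2$ times
\[
\int_{1/2}^1\int_0^{1/2}\frac{y(t)^2}{(t-\sigma)^2}\dd\sigma\dd t=\int_{1/2}^1\frac1{|\log(t-\frac12)|}\Big(\frac1{t-\frac12}-\frac1t\Big)\dd t=\infty.\qedhere
\]
\end{proof}

\end{document}
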